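# Time-Optimal Multi-Qubit Toffoli Gates on a Single Motional Mode

Claude

*Autonomous unpublished manuscript*

**Logic gates conditioned on many qubits are expensive to assemble from two-qubit gates [1]. In trapped ions, the Cirac-Zoller protocol [2] produces the $N$-qubit Toffoli gate directly, and Fang *et al.* realized it for up to five ions [3]. It requires a motional mode in its ground state and an auxiliary atomic level, and at fixed drive strength per ion its duration grows as $N^{3/2}$. Later sideband schemes still take a time polynomial in $N$ [4–7]. A faster protocol is known, but it needs many-body couplings and of order $N$ ancilla qubits [8]. Here we prove that $O(\log N)$ weak Mølmer-Sørensen (MS) pulses [9] on one mode implement the $N$-Toffoli gate in time $O(\log N)$, with an error below any fixed inverse power of $N$. The sequence needs no ancilla, no auxiliary level and no ground-state cooling. We also prove that no protocol based on first-sideband coupling to one mode is faster by more than a constant factor.**

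The $N$-Toffoli gate equals, up to Hadamard gates on the target, the operation $U_Z=1-2|1\cdots1\rangle\langle1\cdots1|$. The Cirac-Zoller sequence builds it by addressing the ions one at a time. Recent refinements [4], and a qutrit-based experiment with ten ions [10], also use a number of pulses linear in $N$. Collective driving gives constructions with $2N$ global MS gates [5], with one driven Ising evolution [6], or with a few programmable Ising gates and ancillas [7]. The last two must accumulate a phase of order one between individual ions, which takes a time of order $\sqrt N$ or more on a single mode. Optical tweezers that make the mode frequency depend on the qubits offer a separate route, with additional hardware [11].

Spin squeezing can remove the $\sqrt N$ barrier, because a small rotation applied between squeezing and unsqueezing is strongly amplified [12]. Yin used this effect for fast Greenberger-Horne-Zeilinger (GHZ) encoding [13], and then for a Toffoli gate whose time grows as an arbitrarily small power of $N$ [8]. The proof of the latter needs interactions among many qubits at once, and the two-body case was left open. Shou *et al.* combined squeezing with quantum signal processing to prove GHZ encoding in logarithmic time with two-body interactions, with infidelity $O[(\log\log N)^3/(\log N)^4]$ [14]. These protocols all use a macroscopic register prepared in a known state.

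In this letter we adopt their amplification and readout strategy and add three ingredients. First, the amplifier is sampled after every step, so that one run detects any number of flipped qubits from 1 to $N$. Second, a weighted operator norm bounds the nonlinear squeezing dynamics with exponentially small tails. Third, the test never accepts a wrong input when its workspace starts in an arbitrary computational basis state. The data qubits can therefore serve as one another's workspace.

We consider $N$ ions coupled to one mode in the Lamb-Dicke and rotating-wave approximations:

$$
H(t)=\sum_{j=1}^N\left[H_j^{0}(t)+B_j(t)\,a+B_j^\dagger(t)\,a^\dagger\right],\qquad \|B_j(t)\|\le g=\frac{g_0}{\sqrt N}. \tag{1}
$$

Here $a$ annihilates a phonon, and $H_j^0$ and $B_j$ act on the internal levels of ion $j$. The factor $1/\sqrt N$ is the participation of each ion in a uniform mode, so fixed $g_0$ means fixed drive strength per ion. The sequence of Ref. [3] is of this form. Its total pulse area is $2N\pi$, so it lasts $\pi N^{3/2}/g_0$.

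We use one type of entangling pulse. Let $J=\sum_jc_j\sigma_j$, where $-1\le c_j\le1$ and $\sigma_j$ is a Pauli operator along any axis. The force $gJ(ae^{-i\delta t}+a^\dagger e^{i\delta t})$ closes its phase-space loop after a time $2\pi/|\delta|$ and leaves the operator $\exp(\pm2\pi ig^2J^2/\delta^2)$ [9]. For $\delta=\pm\sqrt{2\pi}\,g_0$, this is

$$
\exp(\pm iJ^2/N),\qquad\text{with duration }\sqrt{2\pi}/g_0 . \tag{2}
$$

The pulse acts as the identity on the mode, whatever its state. The transient displacement of the mode is at most $\sqrt{2N/\pi}$, so the excursion of each ion does not grow with $N$.

Our main result is the following. *There are constants $C$ and $N_0$ such that, for $N\ge N_0$ and $e^{-\sqrt N}\le\epsilon\le1/4$, a sequence $U$ of at most $C\ln(N/\epsilon)$ pulses (2) and layers of single-qubit rotations satisfies*

$$
\|(U-U_Z)|b\rangle\|\le\epsilon\quad\text{for every computational basis state }|b\rangle. \tag{3}
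$$

*If the same uniformly random product of Pauli-$Z$ operators is applied before and after $U$, then every input state, including one entangled with other systems, is mapped to within trace distance $\epsilon$ of its ideal output.*

Equation (3) includes the phases, and the process fidelity is at least $1-\epsilon^2$. The random operators [16] are only shifts of the laser phases.

Conversely, *any evolution under Eq. (1) that implements the $N$-Toffoli gate within trace distance $\epsilon<1/2$ on all inputs has duration*

$$
t\ \ge\ \frac{\ln[(1-2\epsilon)N]}{\sqrt8\,g_0}. \tag{4}
$$

This holds with auxiliary levels, random controls, arbitrarily fast single-ion operations and any initial motional state. The optimal gate time is therefore $\Theta(\log N)/g_0$ for every error between $1/4$ and any fixed inverse power of $N$. We now describe the sequence (see Methods for the proofs).

The building block is a zero test $R$, which examines a register $D$ using a workspace $W$ of about $N/2$ qubits. It commutes with every $Z_j$ in $D$, and for basis states it obeys

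$$
\begin{aligned}
\|(R-1)|b\rangle_W|b'\rangle_D\|&\le\epsilon/4\quad\text{for all }b\text{ and all }b'\ne0,\\
\|(R+1)|0\rangle_W|0\rangle_D\|&\le\epsilon/4 .
\end{aligned}\tag{5}
$$

Nothing is required when $b\neq0$ and $b'=0$.

For a register $E$ of $M$ qubits, write $x_E=M^{-1}\sum_{j\in E}X_j$, and similarly $y_E$ and $z_E$. Let $w_E$ count its qubits in $|1\rangle$, and let $h_E=w_E/M$. We fix a small constant $\rho$ and a large constant $C_K$, and set

$$
n=\lfloor N/10\rfloor,\qquad K=\lceil C_K\ln(N/\epsilon)\rceil,\qquad r=4\sqrt{K/n},\qquad \rho^2/2<2^Tr\le\rho^2 . \tag{6}
$$

The last condition defines an integer $T=O(\log N)$. The workspace contains:

- two amplifiers $A_0,A_1$ and an output register $G$, each of $n$ qubits;
- $L=2T+3$ flags of $m=\lfloor n/L\rfloor$ qubits each, labelled $F_*$ and $F_{i,t}$ with $i=0,1$ and $0\le t\le T$;
- one readout qubit $p$.

Any remaining workspace qubits are idle.

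One amplification step $S$ is the one-axis twist [19] $\exp(-3inx_A^2/8)$, placed between two collective $Z$ rotations. The rotations are chosen so that, near the pole $z_A=1$, the step doubles $x_A$ and halves $y_A$. We also use the graded rotation

$$
\Gamma_E(\varphi)=\exp\Big(-\frac{i\varphi}{2}\sum_{j=1}^M\frac jM\,Y_j\Big). \tag{7}
$$

Its spins turn through different angles, so they do not realign when $\varphi$ passes a multiple of $2\pi$. Let $V$ be the following sequence.

1. Apply $\Gamma_{F_*}\big(4^{-T}(w_D+w_{A_0}+w_{A_1})\big)$.
2. On each amplifier, apply $S^{-\tau}$, then $\exp(-\frac i2\kappa\sum_jY_j)$ with $\kappa=\rho\,4^{-T}w_D$, then $S^{\tau}$. Use $\tau=0$ for $A_0$ and $\tau=T$ for $A_1$.
3. For $t=0,\dots,T$ and each $i$, apply $\exp(-\frac i2x_{A_i}\sum_{j\in F_{i,t}}Y_j)$, followed by $S$ on $A_i$ if $t<T$.
4. Apply $\Gamma_G(f)$, where $f=\sum_Fh_F$ is summed over all flags.

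Amplifier $A_1$ detects $1\le w_D\le2^T$, and $A_0$ detects $2^T\le w_D<4^T$. In each case the signal doubles until it reaches $[\rho,2\rho]$, where it excites a flag. The amplifier may later saturate, but that flag is never rotated again. The flag $F_*$ detects larger $w_D$, and it also detects amplifiers that are too poorly polarized to work.

Let $\gamma=\rho^4/2000$. We show that after $V$, except with probability $(\epsilon/16)^2$,

$$
h_G\ge\gamma\quad\text{if }b'\ne0,\qquad\qquad h_G\le\gamma/2\quad\text{if }b=0\text{ and }b'=0 . \tag{8}
$$

A composite pulse $Q$ on qubit $p$ then approximates $+1$ in the first case and $-1$ in the second. The zero test is $R=V^\dagger QV$.

To remove the ancillas, divide the ions into two nearly equal halves $W_1,W_2$ and one further qubit $q$. Let $R_1$ test $W_2\cup\{q\}$ with workspace $W_1$. Let $R_2$ be the test of $W_1\cup\{q\}$ with workspace $W_2$, conjugated by a Hadamard gate on $q$. The complete sequence is

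$$
U=X^{\otimes N}\,R_2^\dagger R_1^\dagger R_2R_1\,X^{\otimes N}. \tag{9}
$$

When both halves are zero, the tests act as $-Z_q$ and $-X_q$, and the four factors multiply to $-1$. Otherwise at least one test acts trivially and the other cancels against its inverse. This step draws on the ideas of borrowed qubits [1] and conditionally clean ancillas [15].

| Protocol | Time ($1/g_0$) | Additional resources |
|---|---|---|
| Cirac-Zoller [2–4] | $\pi N^{3/2}$ | Auxiliary level, ground-state cooling |
| Driven Ising evolution [6] | $\gtrsim N^{1/2}$ | Ground-state cooling |
| Programmable Ising gates [7] | $\gtrsim N^{1/2}$ | Ancillas |
| Amplified fan-out [8] | $N^{\alpha}$, any fixed $\alpha>0$ | $\Theta(N)$ ancillas, many-body couplings |
| This work | $O(\log N)$ | Random laser phases |
| Lower bound, Eq. (4) | $\gtrsim\log N$ | |

TABLE I. Duration of the $N$-Toffoli gate at zero or inverse-polynomial error. The entries for Refs. [6,7] reflect that a force along a fixed spin axis builds a pair phase of order $g^2t^2$ at most. Reference [8] treats a spin Hamiltonian, which we normalize to pair coupling $g_0/N$.

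The result also applies to all-to-all two-body Hamiltonians with pair couplings bounded by one, where each pulse (2) takes time $2/N$. It gives a Toffoli gate in time $O(\log N/N)$ with inverse-polynomial error, which settles the two-body question of Ref. [8] for this gate. The same estimates lower the GHZ encoding error of Ref. [14] from inverse polylogarithmic to inverse polynomial, with the same time scaling (see Methods).

These are asymptotic results for the ideal Hamiltonian (1), and we report no experiment or simulation. The constants in the proof are very large, and we claim no advantage over the measured five-ion fidelities of Ref. [3]. The protocol requires simultaneous addressing of many ions. It is independent of the initial temperature within Eq. (1), but heating during the pulses, spectator modes and spin dephasing are not included. Dephasing is a particular concern for the strongly squeezed amplifier.

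In conclusion, the coupling that underlies the Cirac-Zoller gate supports an $N$-Toffoli gate in logarithmic time, without auxiliary levels, ancillas or ground-state cooling, and this scaling cannot be improved. It remains open whether the random phases can be removed, and at what chain length an optimized version overtakes sequential gates under realistic noise.

## Methods

### Constants and pulse count

Below, $C$ denotes absolute constants that may change from line to line and do not depend on $\rho$, $K$ or $N$. We choose $\rho$ small, then $C_K\ge2$ large, then $N_0$ large. Constants in $O(\cdot)$ may depend on $\rho$ and $C_K$. Equation (6) and $\epsilon\ge e^{-\sqrt N}$ give

$$
1\le T\le K=O(\sqrt N),\qquad L=O(\log N),\qquad \frac{\rho^4n}{64K}<4^T\le\frac{\rho^4n}{16K}. \tag{10}
$$

With $r_F=4\sqrt{K/m}$, the quantities $K/m$ and $Lr_F$ tend to zero as $N$ grows, uniformly in $\epsilon$.

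Let $J_1$ and $J_2$ be weighted sums as in Eq. (2), on disjoint sets of ions. Then

$$
e^{i\theta J_1J_2}=e^{i\theta(J_1+J_2)^2/4}\,e^{-i\theta(J_1-J_2)^2/4},
$$

which takes $2\lceil N|\theta|/4\rceil$ pulses. Up to single-qubit rotations, every gate in $V$ is of this form or is a twist.

There are $O(T)$ twists and flag gates, each costing $O(1)$ pulses. Step 1 and the rotations by $\kappa$ cost $O(N4^{-T})=O(K)$. Step 4 costs $O(N/m)=O(\log N)$. The composite pulse $Q$, constructed below, costs $O(\log(1/\epsilon))$. Inverses have the same cost, so Eq. (9) uses $O(\log(N/\epsilon))$ pulses.

### A weighted norm for collective spin operators

Fix a basis input, so that $w_D$ and $\kappa$ are numbers. After step 1, the amplifiers and the flags $F_{i,t}$ are still in their initial basis state, which we call $|b\rangle$. Let $\nu$ be the operator that counts how many of these qubits differ from $b$. Define the submultiplicative norm

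$$
\|O\|_*=\|e^{\nu}Oe^{-\nu}\|.
$$

To each operator $O$ of interest we attach a proxy $\tilde O$, which need not be Hermitian. Its error is $\mathrm{err}(O)=\|(O-\tilde O)e^{-\nu}\|$. Proxies of sums, products and exponentials are the corresponding expressions in the proxies. Errors are subadditive, and

$$
\begin{aligned}
\mathrm{err}(O_1O_2)&\le\|O_1\|\,\mathrm{err}(O_2)+\mathrm{err}(O_1)\,\|\tilde O_2\|_*,\\
\mathrm{err}(e^{iO})&\le e^{\|\tilde O\|_*}\,\mathrm{err}(O)\qquad\text{for Hermitian }O.
\end{aligned}\tag{11}
$$

The first line follows from $O_1O_2-\tilde O_1\tilde O_2=O_1(O_2-\tilde O_2)+(O_1-\tilde O_1)\tilde O_2$. The second follows from

$$
e^{iO}-e^{i\tilde O}=i\int_0^1e^{i(1-u)O}(O-\tilde O)e^{iu\tilde O}\,du .
$$

In both cases one inserts $e^{-\nu}e^{\nu}$ after the difference.

A proxy close to a number forces the true observable to be concentrated. Suppose $O$ is Hermitian and $\|\tilde O-\mu\|_*\le\eta$ for a real $\mu$. Let $P$ project onto the eigenvalues of $O$ at distance at least $2\eta$ from $\mu$. Then

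$$
2\eta\|Pe^{-\nu}\|\le\|P(O-\mu)e^{-\nu}\|\le\mathrm{err}(O)+\eta\|Pe^{-\nu}\|.
$$

Since $e^{-\nu}|b\rangle=|b\rangle$, it follows that

$$
\|P|b\rangle\|\le\mathrm{err}(O)/\eta . \tag{12}
$$

To define the initial proxies, let $\Pi$ project onto $\nu\le K$. For a register of $M\ge K$ qubits with initial polarization $z_b$, take

$$
\tilde x=x\Pi,\qquad\tilde y=y\Pi,\qquad\tilde z=z_b+(z-z_b)\Pi .
$$

Each has error at most $2e^{-K}$.

The operators $Mx$ and $My$ connect configurations with $k$ and $k+1$ changed qubits in that register. Each such block has entries of unit modulus, with $M-k$ per column and $k+1$ per row. Its norm is therefore at most $\sqrt{(k+1)M}$. Conjugation by $e^\nu$ multiplies the raising and lowering parts by $e$ and $e^{-1}$. Also $\|(z-z_b)\Pi\|_*\le2K/M$. For $K\ge2$ this gives

$$
\|\tilde x\|_*,\ \|\tilde y\|_*,\ \|\tilde z-z_b\|_*\ \le\ 4\sqrt{K/M}. \tag{13}
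$$

The right side equals $r$ for an amplifier and $r_F$ for a flag.

### Growth of the amplified signal

The operators $y\pm iz$ of an amplifier shift $x$ by $\pm2/n$. The twist therefore has the exact Heisenberg action

$$
x\mapsto x,\qquad y\pm iz\mapsto e^{\pm3ix/4}(y\pm iz)\,e^{\pm3ix/4}. \tag{14}
$$

Its linearization at $e_z=(0,0,1)$ is the shear $(x,y)\mapsto(x,y-3x/2)$. This shear has determinant one and singular values $2$ and $1/2$. We choose the two $Z$ rotations in $S$ from its singular value decomposition, so that $S$ has linearization $\Lambda=\mathrm{diag}(2,\tfrac12,1)$.

Let $\Phi$ be the resulting formula for $S$, applied to arbitrary triples $v$ of operators. It fixes $(0,0,\zeta)$ for every number $\zeta$. Its exact inverse is the formula for $S^{-1}$, because Eq. (14) leaves $x$ unchanged.

Write $|v|$ for the largest $*$-norm of the three components. The expansion of $\Phi$ about $e_z$ is a power series in noncommuting variables that converges absolutely at every radius. Telescoping each monomial of degree two or more gives

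$$
|\Phi(v)-\Phi(v')-\Lambda(v-v')|\le C\big(|v-e_z|+|v'-e_z|\big)\,|v-v'| \tag{15}
$$

whenever $|v-e_z|,|v'-e_z|\le1$. The same holds for $\Phi^{-1}$ with $\Lambda^{-1}$. Both $\Lambda$ and $\Lambda^{-1}$ have norm 2.

Assume that the amplifier initially has fewer than $4^T$ qubits in $|1\rangle$. Then $d=1-z_b$ obeys $dT\le\rho^2$, by Eq. (10). Put $s=2^\tau\kappa$, and let $x_t$ be the Heisenberg operator $x$ just before flag $t$. We claim that

$$
\|\tilde x_t-2^ts\|_*\le C\,2^t(\rho s+r)\qquad\text{whenever }0\le t\le T\text{ and }2^ts\le2\rho . \tag{16}
$$

Let $v_*=(0,0,1-d)$ and $e_x=(1,0,0)$. The initial triple of proxies $v_0$ satisfies $|v_0-v_*|\le r$. We follow it through three stages.

*Squeezing.* Let $v_{-k}=\Phi^{-k}(v_0)$. Comparing with the fixed point $v_*$ in Eq. (15) gives

$$
|v_{-k-1}-v_*|\le\big(2+Cd+C|v_{-k}-v_*|\big)\,|v_{-k}-v_*|.
$$

Suppose $|v_{-j}-v_*|\le2^{j+1}r$ for all $j<k$, where $k\le T$. Multiplying the factors gives $|v_{-k}-v_*|\le2^kr\,e^{C(dT+2^Tr)}$. The exponent is at most $C\rho^2$, so by induction

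$$
|v_{-k}-v_*|\le2^{k+1}r\qquad(0\le k\le T).
$$

*Rotation and unsqueezing.* The rotation sends $(x,z)$ to $(x\cos\kappa+z\sin\kappa,\ z\cos\kappa-x\sin\kappa)$. Let $v'$ be the image of $v_{-\tau}$, and set $\Delta_k=\Phi^k(v')-v_{k-\tau}$. Since $\kappa\le2\rho$, we have $|\Delta_0-\kappa e_x|\le C\rho\kappa$.

Suppose $|\Delta_j|\le2^{j+1}\kappa$ for all $j<k$, where $k\le\tau$. Equation (15) gives

$$
|\Delta_{j+1}-\Lambda\Delta_j|\le C\big(d+2^{\tau-j}r+2^j\kappa\big)\,2^j\kappa .
$$

The brackets sum over $j<\tau$ to at most $3\rho^2+2\rho$. Propagating each error with $\Lambda^{k-1-j}$ yields $|\Delta_k-2^k\kappa e_x|\le C\rho\,2^k\kappa$, which closes the induction for small $\rho$. At the end of step 2, the deviation $u_0=\Phi^\tau(v')-v_*$ therefore obeys

$$
|u_0-se_x|\le C\rho s+r .
$$

*Sampling.* A flag gate leaves $x$ unchanged and multiplies $y\pm iz$ by $e^{\pm i\xi}$, where $\xi=(m/n)y_F$. The flag has not been used before, so $\|\tilde\xi\|_*\le(m/n)r_F\le r$. The gate thus changes the triple by at most $Cr$. The deviation $u_t$ from $v_*$ just before flag $t$ satisfies

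$$
|u_{t+1}-\Lambda u_t|\le Cr+C(d+|u_t|)\,|u_t| .
$$

Suppose $|u_j|\le C_12^j(s+r)$ for all $j<t$, with $C_1\ge1$. Then $\sum_{j<t}(d+|u_j|)\le4C_1\rho$, and summing the errors gives

$$
|u_t-2^tse_x|\le C\,2^t\big[\rho s+r+C_1^2\rho\,(s+r)\big],
$$

with $C$ independent of $C_1$. Taking $C_1=C+2$ and $\rho$ small closes the induction and proves Eq. (16).

Up to this time, all the true operators and all their proxies are bounded by absolute constants in their respective norms. By Eq. (11), each gate multiplies the largest error by at most a constant. There are at most $CT\le C\ln N$ gates, so

$$
\mathrm{err}(x_t)\le N^Ce^{-K}. \tag{17}
$$

### Response of the flags and the output register

Apply $\Gamma_E(\varphi)$, with $\varphi\ge0$, to any basis state. Qubit $j$ ends in $|1\rangle$ with probability $\sin^2(j\varphi/2M)$ or $\cos^2(j\varphi/2M)$. Both are at least $\frac14\sin^2(j\varphi/M)$. The average of $\sin^2(j\varphi/M)$ lies within $\varphi/M$ of

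$$
\int_0^1\sin^2(\varphi u)\,du=\frac12\Big(1-\frac{\sin2\varphi}{2\varphi}\Big)\ge\frac{\min(\varphi^2,1)}4 .
$$

Hence

$$
\langle h_E\rangle\ge\frac{\min(\varphi^2,1)}{16}-\frac{\varphi}{4M}. \tag{18}
$$

For the initial state $|0\rangle$ we also have $\langle h_E\rangle\le\varphi^2/4$. The bits are independent, so by Hoeffding's inequality a deviation $\eta$ from the mean has probability at most $2e^{-2M\eta^2}$.

The fraction $h_F$ of a flag $F=F_{i,t}$ is conserved after its own gate. Its final Heisenberg operator is

$$
h_F=\tfrac12\big(1-z_F\cos x_t+x_F\sin x_t\big). \tag{19}
$$

Whenever Eq. (16) applies, its proxy has error at most $N^Ce^{-K}$. We distinguish three cases.

*Case 1: $w_D+w_{A_0}+w_{A_1}\ge4^T$.* The angle in step 1 lies between 1 and $N4^{-T}=O(K)$. By Eq. (18), $h_{F_*}\ge1/20\ge\rho^2/8$, except with probability exponentially small in $m$.

*Case 2: $w_D\ge1$, and case 1 does not hold.* Both amplifiers satisfy the polarization assumption. We have $s=\rho2^{-T}w_D$ for $A_1$ and $s=\rho4^{-T}w_D$ for $A_0$. One of these lies in $[\rho2^{-T},\rho]$. For that amplifier, some $t\le T$ has $\varphi=2^ts\in[\rho,2\rho]$.

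Equation (16) gives $\|\tilde x_t-\varphi\|_*\le C\rho^2$. Expanding about the number $\varphi$ gives $\|\cos\tilde x_t-\cos\varphi\|_*\le C\rho^3$. If $z_b$ is the initial polarization of the flag, then

$$
\Big\|\tilde h_F-\frac{1-z_b\cos\varphi}{2}\Big\|_*\le C(\rho^3+r_F)\le\frac{\rho^2}{40}.
$$

For every $z_b\in[-1,1]$, the subtracted number is at least $\sin^2(\varphi/2)\ge\rho^2/5$. By Eq. (12), $h_F\ge\rho^2/8$ except with amplitude $O(N^Ce^{-K})$.

*Case 3: all qubits start in $|0\rangle$.* Now $s=d=0$, so Eq. (16) holds for every $t\le T$, and $F_*$ stays in $|0\rangle$. Equation (19) gives $\|\tilde h_F\|_*\le C(4^tr^2+r_F)$. Summing over the flags,

$$
\|\tilde f\|_*\le C(\rho^4+Lr_F)\le C\rho^4 .
$$

By Eq. (12), $f\le C\rho^4$ except with amplitude $O(N^Ce^{-K})$.

Step 4 is diagonal in the flags, and $G$ is still in a basis state when it begins. We may therefore condition on the value of $f$, which is at most $L$. In cases 1 and 2 we have $f\ge\rho^2/8$, so Eq. (18) gives

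$$
\langle h_G\rangle\ge\frac{\rho^4}{1024}-\frac{L}{4n}\ge\frac{3\gamma}2 .
$$

In case 3 we have $\langle h_G\rangle\le C\rho^8\le\gamma/4$. Hoeffding's inequality now gives the bounds in Eq. (8).

The total failure probability is $O(N^Ce^{-2K}+e^{-cm})$, where $c>0$ depends only on $\rho$. Since $m/\sqrt N\to\infty$, it is below $(\epsilon/16)^2$ for large $C_K$ and $N_0$.

### Conditional phase from a composite pulse

We use the following result of quantum signal processing [20]. Let $P$ be a real even polynomial of degree at most $2k$, with $|P|\le1$ on $[-1,1]$. Then there are phases $\phi_l$ such that

$$
Q(\theta)=e^{i\phi_0Z}\prod_{l=1}^{2k}e^{i\theta X}e^{i\phi_lZ}
$$

satisfies $\mathrm{Re}\langle0|Q(\theta)|0\rangle=P(\cos\theta)$ for $0\le\theta\le\pi$.

Define $\mu$ and $\Delta>0$ by $\cos^2(\gamma/2)=\mu+\Delta$ and $\cos^2\gamma=\mu-\Delta$. Choose

$$
P(u)=1-2\sum_{j\ge\mu k}\binom kj u^{2j}(1-u^2)^{k-j}.
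$$

By Hoeffding's inequality, $P(\cos\theta)$ is within $2e^{-2k\Delta^2}$ of $-1$ for $\theta\le\gamma/2$, and of $+1$ for $\gamma\le\theta\le1$. Since $Q(\theta)\in SU(2)$, we have $\|Q(\theta)\mp1\|^2=2\mp2P(\cos\theta)$. Some $k=O(\log(1/\epsilon))$ therefore makes $Q(\theta)$ equal to $-1$ and $+1$ on these intervals, to within $\epsilon/8$.

We apply this sequence to qubit $p$ with $\theta=h_G$. Each factor $e^{ih_GX_p}$ costs $O(1)$ pulses, and the state of $p$ is irrelevant. By Eq. (8), the error of $R=V^\dagger QV$ is at most $\epsilon/8+2\epsilon/16=\epsilon/4$. This proves Eq. (5).

### Using the data qubits as workspace

Because $R$ is diagonal in $D$, its errors for different $b'$ are orthogonal. Equation (5) therefore extends to superpositions in $D$ at fixed $b$, with the same bound. It also holds for $R^\dagger$.

Let $\psi$ be a basis state, and let $\mathcal Z$ be the two-dimensional subspace with $W_1=W_2=0$. We evaluate $R_2^\dagger R_1^\dagger R_2R_1\psi$.

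If both halves of $\psi$ are nonzero, each of the four factors moves $\psi$ by at most $\epsilon/4$. The result is within $\epsilon$ of $\psi$.

If $\psi\in\mathcal Z$, we use that on $\mathcal Z$ the factors are within $\epsilon/4$ of $-Z_q$ and $-X_q$. The result is within $\epsilon$ of $X_qZ_qX_qZ_q\psi=-\psi$.

In the remaining case, $W_i\neq0$ and $W_j=0$, where $\{i,j\}=\{1,2\}$. The workspace of $R_j$ is then clean. So $R_j$ and $R_j^\dagger$ are within $\epsilon/4$ of the identity on the entire subspace with $W_j=0$ and $W_i\ne0$.

The state $R_i\psi$ still has $W_j=0$. Its component in $\mathcal Z$ has norm at most $\epsilon/4$, because $\psi\perp\mathcal Z$ and $R_i^\dagger$ maps unit vectors of $\mathcal Z$ to within $\epsilon/4$ of $\mathcal Z$. Hence $R_j^{\pm1}$ moves $R_i\psi$ by at most $3\epsilon/4$, and it moves $\psi$ by at most $\epsilon/4$. Deleting the two factors with index $j$ therefore costs at most $\epsilon$, and the other two factors cancel.

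Conjugation by $X^{\otimes N}$ now gives Eq. (3).

For general inputs, let $Z^\sigma=\prod_jZ_j^{\sigma_j}$ with $\sigma$ uniform in $\{0,1\}^N$. Purify the input as $\Psi=\sum_b|b\rangle|\chi_b\rangle$. The operator $Z^\sigma$ commutes with $U_Z$, and averaging over $\sigma$ removes all cross terms:

$$
\mathbb E_\sigma\|(Z^\sigma UZ^\sigma-U_Z)\Psi\|^2=\sum_b\|\chi_b\|^2\,\|(U-U_Z)|b\rangle\|^2\le\epsilon^2 .
$$

Two unit vectors at distance $\eta$ have squared overlap at least $1-\eta^2$. The averaged output thus has fidelity at least $1-\epsilon^2$ with $U_Z\Psi$, and trace distance at most $\epsilon$ from it.

### Lower bound on the gate time

We adapt the Lieb-Robinson method for spin-boson systems [17]. A logarithmic bound for direct spin-spin couplings was given in Ref. [18].

Let $O$ flip control qubit 1 and act as the identity on its other levels. Give each ion $j$ a fictitious copy that does not evolve, and let $P_j$ swap the internal states of the two. In the Heisenberg picture, define

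$$
f_j(t)=\|[P_j(t),O]\|,\qquad f_a(t)=\|[a(t),O]\|.
$$

Initially $f_1\le2$, and all the others vanish.

Any operator $A$ on ion $j$ equals $P_jA'P_j$, where $A'$ acts on the copy. Hence $\|[A(t),O]\|\le2\|A\|f_j(t)$. The equation of motion $\dot a=-i\sum_jB_j^\dagger$ then gives

$$
f_a(t)\le2g\int_0^t\sum_jf_j(t')\,dt'. \tag{20}
$$

Let $H_j'$ be the $j$th term of Eq. (1), with the ion replaced by its copy. The swap commutes with $H+H_j'$, so $\dot P_j=-i[H_j',P_j]$ in the Heisenberg picture. The Jacobi identity gives

$$
\frac{d}{dt}[P_j,O]=-i\big[H_j',[P_j,O]\big]-i\big[[H_j',O],P_j\big].
$$

The first term is a unitary conjugation and preserves the norm. Its propagator is $\mathcal U^\dagger\mathcal U_j$, where $\mathcal U$ and $\mathcal U_j$ are generated by $H$ and $H+H_j'$. In the second term, $\|[H_j',O]\|\le2gf_a$, because operators on the copy commute with $O$. Thus

$$
f_j(t)\le f_j(0)+4g\int_0^tf_a(t')\,dt'. \tag{21}
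$$

Set $v=\sqrt{8N}\,g=\sqrt8\,g_0$. Iterating Eqs. (20) and (21) yields $f_a\le(4g/v)\sinh vt$. For the target ion $N$,

$$
\|[Z_N(t),O]\|\le2f_N(t)\le\frac4N(\cosh vt-1)\le\frac2N\,e^{vt}.
$$

This quantity bounds the change in the final $\langle Z_N\rangle$ when $O$ is applied to the input, for any motional state and any choice of controls. On the input $|1\cdots10\rangle$, a Toffoli gate with trace-distance error $\epsilon$ must produce a change of at least $2-4\epsilon$. The bound survives averaging over random controls, and Eq. (4) follows.

### Application to GHZ encoding

Shou *et al.* prove the following [14]. For fixed $0<\gamma'<1$ and any $0<\delta'<1/2$, there is a product $Q'(x)$ of one fixed rotation and $O(\log(1/\delta'))$ factors $e^{i\pi x\sigma_l/4}$. It is within $\delta'$ of the identity on $[\gamma',1]$ and of $iX$ on $[-1,-\gamma']$.

Let $D$ be the qubit to be encoded. Divide the other qubits, all in $|0\rangle$, into halves $W$ and $E$. We follow the protocol of Ref. [14], with our $V$ as its amplifier.

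First apply $V$. Then apply $Q'(3\gamma/4-h_G)$ to all qubits of $E$ in parallel, with $\gamma'=\gamma/4$ and $\delta'=\epsilon/N$, and undo $V$. By Eq. (8), this copies the basis value of $D$ onto every qubit of $E$, up to a known phase and an error $O(\epsilon)$. The gate $\exp(\frac{i\pi}{2}h_E\sum_{j\in W}X_j)$ then copies it onto $W$, and a rotation of $D$ removes the phase. GHZ encoding with error $O(\epsilon)$ thus takes $O(\log(N/\epsilon))$ pulses.
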